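\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Hone}{\mathcal{H}^{1}_{FIO}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}}
\newcommand{\Hrinf}{\mathcal{H}^{r,\infty}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
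\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Rough pseudodifferential operators via molecules]{Rough pseudodifferential operators on Hardy spaces for Fourier integral operators via molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Rozendaal's theorem on pseudodifferential operators with $C^{r}_{*}S^{m}_{1,1/2}$ symbols acting between Sobolev spaces over $\Hp(\Rn)$, including its endpoint statements. The main step is an estimate for one molecule of $\Hone(\Rn)$, proved with the Cauchy--Schwarz inequality and Plancherel's theorem. The same argument covers two later extensions of the theorem: the weaker regularity condition $r>2(n-1)|\frac1p-\frac12|$, and the exponent $p=1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}

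A Fourier integral operator of order zero, associated with a canonical graph, may lose $2s(p)$ derivatives on $L^{p}(\Rn)$, where
\[
s(p):=\tfrac{n-1}{2}\big|\tfrac1p-\tfrac12\big|.
\]
Seeger, Sogge and Stein \cite{SeSoSt91} proved that, locally, it loses no more. The loss disappears on the Hardy spaces for Fourier integral operators $\Hp(\Rn)$, which are due to Smith \cite{Smith98} for $p=1$ and to Hassell, Portal and Rozendaal \cite{HaPoRo20} for $p>1$. One can therefore solve wave equations on these spaces by iteration. When the coefficients of the equation are rough, the iteration involves pseudodifferential operators with symbols in $C^{r}_{*}S^{m}_{1,1/2}$, the variant of $S^{m}_{1,1/2}$ with only $r$ derivatives in $x$. Bounds for such operators on $\Hp(\Rn)$ are an essential input for the $L^{p}$ theory of rough wave equations in \cite{HaRo23}.

The first of these bounds were found by Rozendaal \cite{Rozendaal23}, who showed that no derivatives are lost if $r>n-1$ and $1<p<\infty$. In \cite{Rozendaal22} he relaxed the condition to $r>4s(p)$, by interpolating that result with the $L^{2}$ theory along an analytic family of symbols. Liu, Rozendaal and Song \cite{LiRoSo25a} then reached $p=1$ and $p=\infty$ through a further interpolation, for which they constructed $\Hp(\Rn)$ for $p<1$ in \cite{LiRoSo25b}. Both extensions build on the argument of \cite{Rozendaal23}. Our aim is to replace that argument by a simpler one.

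\subsection{Main results}

We prove the main result of \cite{Rozendaal23}, Theorem 4.1 there, in full. It appears below as Corollary \ref{cor:original}, a consequence of Theorem \ref{thm:main}. For operators and spaces of order zero, Theorem \ref{thm:main} reads as follows.

\begin{theorem}\label{thm:intro}
Let $p\in[1,\infty)$ and $r>4s(p)$. Then $a(x,D)$ is bounded on $\Hp(\Rn)$ for every $a\in C^{r}_{*}S^{0}_{1,1/2}$. In particular, if $r>n-1$ then this holds for all $p\in[1,\infty)$.
\end{theorem}

Theorem \ref{thm:intro} is known from \cite{Rozendaal22} for $p>1$ and from \cite{LiRoSo25a} for $p=1$; our contribution is the proof. For $p=\infty$, and for endpoint Sobolev indices when $p=1$, neither of which is part of \cite[Theorem 4.1]{Rozendaal23}, we refer to \cite{LiRoSo25a}.

\subsection{Overview of the proof}

Cut $a(x,\eta)$ into pieces on which $|\eta|\eqsim2^{k}$ and the frequency in $x$ is about $2^{j}$. The pieces with $j\geq k-O(1)$ are summed as a geometric series, by means of the Sobolev embeddings for $\Hp(\Rn)$. The others are sorted by the size of $\la=\max(1,2^{j-k/2})$. For fixed $\la$ they add up to $\la^{-r}T$, where $T$ is bounded on $L^{2}(\Rn)$, is local at the scale of one wavelength, and moves a frequency $\eta$ by $O(\la|\eta|^{1/2})$.

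We test $T$ on a molecule of $\Hone(\Rn)$. This is a function of $L^{2}$ norm $\sigma^{-n/2}$ that lives on a box of size $\sigma\times\sqrt\sigma\times\dots\times\sqrt\sigma$, with frequencies in a cone of aperture $\sqrt\sigma$. Applying $T$ preserves the bound on the norm and the box, and widens the cone by a factor $\la$. The multipliers that define the $\Hone$ norm then thicken the short side of the box by a factor $\la$. So the relevant region of $\Rn\times S^{n-1}$ has volume $O(\la^{n}\sigma^{n})$, and the Cauchy--Schwarz inequality bounds $T$ on $\Hone(\Rn)$ by $\la^{n/2}$. Interpolation and duality give the bound $\la^{n|1/p-1/2|}\leq\la^{4s(p)}$ on $\Hp(\Rn)$, and we sum over dyadic $\la$.

The proof in \cite{Rozendaal23} uses two rounds of symbol smoothing, the Coifman--Meyer reduction to elementary symbols, a vector-valued anisotropic multiplier theorem and the vector-valued maximal inequality on the sphere. It also quotes the boundedness of smooth $S^{0}_{1,1/2}$ operators on $\Hp(\Rn)$, and Marschall's theorems \cite{Marschall88} on rough operators. We need none of these, and we quote no theorem about operators with $x$-dependent symbols. Instead we rely on general properties of the spaces, listed in Propositions \ref{prop:basic} and \ref{prop:molecules}. Among them, the molecular decomposition, interpolation and duality come from the same tent space theory that underlies the smooth result quoted in \cite{Rozendaal23}.

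Several ideas are borrowed. From \cite{Rozendaal23} we take the use of Sobolev embeddings for the highest frequencies of $a$, and the observation that the remaining ones change the direction of $\eta$ by $O(2^{j-k})$. That interpolation with $L^{2}$ lowers the required regularity is the idea of \cite{Rozendaal22}. Starting from atoms at $p=1$ is the method used for smooth operators in \cite{SeSoSt91,Smith98,HaPoRo20}. Lemma \ref{lem:wide} is a version, with variable aperture, of the fact that molecules belong to $\Hone(\Rn)$ \cite{Smith98,HaPoRo20}, and bounding an $L^{1}$ norm by a weighted $L^{2}$ norm is familiar from \cite{Hormander60}. The double dyadic decomposition is standard in paradifferential calculus \cite{Bony81,Marschall88}.

\subsection{Organization of this article}

Section \ref{sec:prelim} defines the spaces and symbols and states the results that we quote. It ends with a lemma that is needed only for the endpoints. The estimate for $T$ is proved in Section \ref{sec:localized}, and the main theorem in Section \ref{sec:general}.

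\subsection{Notation}

The dimension is $n\geq2$, and from now on we omit $\Rn$ from the names of function spaces. We put $\lb\xi\rb:=(1+|\xi|^{2})^{1/2}$ and $\hat\xi:=\xi/|\xi|$, and $e_{1}:=(1,0,\dots,0)$. The Fourier transform is $\F f(\xi)=\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$, and $\lb f,g\rb$ extends $\int f\overline g$. The \emph{spectrum} of $f$ is the support of $\wh f$. The \emph{frequency kernel} of an operator $T$ is the Schwartz kernel of $\F T\F^{-1}$, with output variable $\xi$ and input variable $\eta$. For $k\geq0$ let
\[
\Phi_{k}(z):=2^{kn}(1+2^{k}|z|)^{-2n-1}\quad(z\in\Rn),
\]
so that $\|\Phi_{k}\|_{L^{1}}\lesssim1$ and $\Phi_{k}*\Phi_{k}\lesssim\Phi_{k}$ uniformly in $k$.

\section{Preliminaries}\label{sec:prelim}

Our spaces and symbol classes are those of \cite{Rozendaal23}.

\subsection{Hardy spaces for Fourier integral operators}

Let $\HT^{p}$ be $L^{p}$ if $1<p<\infty$, the local Hardy space if $p=1$, and $\bmo$ if $p=\infty$. Put $\HT^{s,p}:=\lb D\rb^{-s}\HT^{p}$ for $s\in\R$. The classical Hardy space embeds in $\HT^{1}$, so its description by Riesz transforms gives
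\begin{equation}\label{eq:Riesz}
\|h\|_{\HT^{1}}\lesssim\sum_{i=0}^{n}\|\mu_{i}(D)h\|_{L^{1}},\qquad \mu_{0}:=1,\quad\mu_{i}(\xi):=\xi_{i}/|\xi|\ \ (1\leq i\leq n).
\end{equation}

Fix a smooth partition of unity $(\psi_{j})_{j\geq0}$ on $\Rn$, with $\psi_{0}$ supported in $\{|\xi|\leq1\}$ and $\psi_{j}=\psi_{1}(2^{1-j}\cdot)$ supported in $\{2^{j-2}\leq|\xi|\leq2^{j}\}$ for $j\geq1$. Then $\sum_{j=0}^{J}\psi_{j}=\psi_{0}(2^{-J}\cdot)$. Set $\psi_{-1}:=0$. We recall from \cite{Triebel83} that
\begin{equation}\label{eq:Besov}
\sup_{j}2^{js}\|\psi_{j}(D)f\|_{L^{p}}\lesssim\|f\|_{\HT^{s,p}}\lesssim\sum_{j}2^{js}\|\psi_{j}(D)f\|_{L^{p}}\quad(1\leq p\leq\infty)
\end{equation}
and
\begin{equation}\label{eq:LP}
\|f\|_{\HT^{s,p}}\eqsim\Big\|\Big(\sum_{j}4^{js}|\psi_{j}(D)f|^{2}\Big)^{1/2}\Big\|_{L^{p}}\quad(1<p<\infty).
\end{equation}

Choose $q\in C^{\infty}_{c}$ equal to $1$ on $\{|\xi|\leq2\}$. Let $\ph,\Psi\in C^{\infty}_{c}$ be radial and non-negative, with $\ph=1$ near $0$, $\supp(\ph)\subseteq\{|\xi|\leq1\}$, $\supp(\Psi)\subseteq\{\frac12\leq|\xi|\leq2\}$ and $\int_{0}^{\infty}\Psi(te_{1})^{2}\frac{\mathrm{d}t}{t}=1$. For $\w\in S^{n-1}$ define
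\[
\ph_{\w}(\xi):=\int_{0}^{4}\Psi(t\xi)\,c_{t}\,\ph\Big(\frac{\hat\xi-\w}{\sqrt t}\Big)\frac{\mathrm{d}t}{t},\qquad c_{t}:=\Big(\int_{S^{n-1}}\ph\Big(\frac{e_{1}-\nu}{\sqrt t}\Big)^{2}\ud\nu\Big)^{-1/2}.
\]
Only two properties of $\ph_{\w}$ enter our computations (see \cite[Remark 3.3]{Rozendaal21}):
\begin{gather}
\supp(\ph_{\w})\subseteq\{\xi:|\xi|\geq\tfrac18,\ |\hat\xi-\w|\leq2|\xi|^{-1/2}\},\label{eq:phisupp}\\
|(\w\cdot\nabla)^{i}\partial^{\alpha}\ph_{\w}(\xi)|\leq C_{\alpha,i}\,|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}-i}\quad\text{for all }\alpha\text{ and }i\geq0.\label{eq:phider}
\end{gather}

\begin{definition}\label{def:HpFIO}
Let $p\in[1,\infty)$ and $s\in\R$. A tempered distribution $f$ belongs to $\Hp$ if
\[
\|f\|_{\Hp}:=\|q(D)f\|_{L^{p}}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\HT^{p}}^{p}\ud\w\Big)^{1/p}<\infty,
\]
and to $\Hps$ if $\|f\|_{\Hps}:=\|\lb D\rb^{s}f\|_{\Hp}<\infty$.
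\end{definition}

This norm is equivalent to the tent space norm of \cite{HaPoRo20}, by \cite{Rozendaal21} for $p>1$ and by \cite{FaLiRoSo23} for $p=1$. The next two propositions are quoted from \cite{HaPoRo20}. For the first, see Propositions 6.6--6.8 and Theorem 7.4 there.

\begin{proposition}\label{prop:basic}
Let $p\in[1,\infty)$ and $s\in\R$. Then $\Hps$ is a Banach space in which the Schwartz class $\Sw$ is dense, and
\begin{equation}\label{eq:Sobolev}
\HT^{s+s(p),p}\subseteq\Hps\subseteq\HT^{s-s(p),p}
\end{equation}
continuously. In particular $\HT^{2}_{FIO}=L^{2}$. If $1<p<2$, then $\Hp$ is the complex interpolation space $[L^{2},\Hone]_{2/p-1}$. If $1<p<\infty$, then $\Hp$ is the dual of $\HT^{p'}_{FIO}$ under the distributional pairing.
\end{proposition}

We call $f\in L^{2}$ a \emph{molecule of scale} $\sigma>0$ if, for some $x_{0}\in\Rn$ and $\nu\in S^{n-1}$,
\begin{gather}
\supp(\wh f\,)\subseteq\{\eta:|\eta|\geq\sigma^{-1},\ |\hat\eta-\nu|\leq\sqrt\sigma\},\label{eq:molsupp}\\
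\int_{\Rn}\Big(1+\frac{|\nu\cdot(x-x_{0})|}{\sigma}+\frac{|x-x_{0}|}{\sqrt\sigma}\Big)^{2n}|f(x)|^{2}\ud x\leq\sigma^{-n}.\label{eq:molsize}
\end{gather}

\begin{proposition}\label{prop:molecules}
There are $C,\sigma_{0}>0$ and $\rho\in C^{\infty}_{c}$ such that every $f\in\Hone$ can be written as
\[
f=\rho(D)f+\sum_{i=1}^{\infty}\alpha_{i}f_{i},\qquad\sum_{i=1}^{\infty}|\alpha_{i}|\leq C\|f\|_{\Hone},
\]
with convergence in $\Hone$, where each $f_{i}$ is a molecule of scale at most $\sigma_{0}$.
\end{proposition}

This is the decomposition into coherent molecules of \cite[Section 8]{HaPoRo20}, which goes back to \cite{Smith98}; see also \cite{LiRoSo25b}. Coherent molecules can be taken to decay like any fixed power of $1+\sigma^{-1}(|\nu\cdot(x-x_{0})|+|x-x_{0}|^{2})$. We have kept only the decay that we need, and moved constants into the $\alpha_{i}$.

For the rest of the article, $d\geq3$ is an integer such that $q$ and $\rho$ are supported in $\{|\xi|<2^{d-3}\}$.

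\subsection{Rough symbols}

For $r>0$, the Zygmund space $C^{r}_{*}$ has the norm $\|b\|_{C^{r}_{*}}:=\sup_{j}2^{jr}\|\psi_{j}(D)b\|_{L^{\infty}}$. It contains $\Hrinf$, by \eqref{eq:Besov}.

\begin{definition}\label{def:symbols}
Let $r>0$, $m\in\R$ and $X\in\{C^{r}_{*},\Hrinf\}$. A function $a:\R^{2n}\to\C$, smooth in its second variable, belongs to $XS^{m}_{1,1/2}$ if for every $\alpha$
\[
\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{L^{\infty}}+\lb\eta\rb^{-r/2}\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{X}\leq C_{\alpha}\lb\eta\rb^{m-|\alpha|}\quad(\eta\in\Rn).
\]
\end{definition}

For $f\in\Sw$ we set $a(x,D)f(x):=(2\pi)^{-n}\int e^{ix\cdot\eta}a(x,\eta)\wh f(\eta)\ud\eta$. Mapping properties of $a(x,D)$ refer to its extension by density.

One endpoint of the main theorem concerns the symbol
\begin{equation}\label{eq:flat}
b^{\flat}_{1/2}(x,\eta):=\sum_{k=0}^{\infty}\big(b-\ph(2^{-k/2}D)b\big)(x)\,\psi_{k}(\eta)
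\end{equation}
attached to a function $b\in\Hrinf$. The function $b-\ph(2^{-k/2}D)b$ is bounded in $\Hrinf$ uniformly in $k$, and its spectrum lies in $\{|\xi|\gtrsim2^{k/2}\}$. By \eqref{eq:Besov}, its supremum norm is $O(2^{-kr/2})$. Hence $b^{\flat}_{1/2}\in\Hrinf S^{-r/2}_{1,1/2}$.

Both endpoints will follow from the next lemma, a crude relative of the paraproduct estimates of Coifman and Meyer \cite{CoMe78}.

\begin{lemma}\label{lem:endpoint}
Let $r,\veps>0$, $N\geq0$ and $p\in(1,\infty)$. For all $b\in\Hrinf$ and $g,h\in\Sw$,
\[
\sum_{j\geq0}\sum_{i\leq j+N}\int_{\Rn}|\psi_{j}(D)b|\,|\psi_{i}(D)g|\,|h|\ud x\lesssim\|b\|_{\Hrinf}\|g\|_{\HT^{-r,p'}}\|h\|_{\HT^{\veps,p}}.
\]
\end{lemma}

\begin{proof}
We may take $\|b\|_{\Hrinf}=1$ and $\veps<n$. Put $B:=(\sum_{j}4^{jr}|\psi_{j}(D)b|^{2})^{1/2}$. The matrix $(2^{(i-j)r}\mathbf{1}_{i\leq j+N})_{i,j}$ is bounded on $\ell^{2}$. So, by H\"older's inequality and \eqref{eq:LP}, the left-hand side is $\lesssim\|Bh\|_{L^{p}}\|g\|_{\HT^{-r,p'}}$.

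For each $v\in(1,\infty)$ we have $\|B\|_{L^{v}(Q)}\lesssim1$ uniformly over unit cubes $Q$. Indeed, $c:=\lb D\rb^{r}b\in\bmo$ has this property by the John--Nirenberg inequality, and $2^{jr}\psi_{j}(D)b$ is the convolution of $c$ with a function that is $O(\Phi_{j})$. The contribution of $c\mathbf{1}_{3Q}$ to $B$ is $O(1)$ in $L^{v}$ by \eqref{eq:LP}. At $x\in Q$, the rest of $c$ contributes at most a multiple of $\sum_{j}2^{-j}\int_{|z|\geq1}|z|^{-2n-1}|c(x-z)|\ud z\lesssim1$.

Finally, $h=G*\lb D\rb^{\veps}h$, where the Bessel kernel $G$ is an even probability density with $G(z)\lesssim|z|^{\veps-n}e^{-|z|/2}$ (see \cite[Section V.3]{Stein70}). Jensen's inequality gives
\[
\|Bh\|_{L^{p}}^{p}\leq\|G*B^{p}\|_{L^{\infty}}\|h\|_{\HT^{\veps,p}}^{p}.
\]
If $v>n/\veps$, then the norms $\|G\|_{L^{v'}(Q)}$ are summable over a tiling by unit cubes. So $\|G*B^{p}\|_{L^{\infty}}\lesssim1$ by H\"older's inequality on each cube.
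\end{proof}

\section{The frequency-localized case}\label{sec:localized}

Here we bound operators that move each frequency $\eta$ by $O(\la|\eta|^{1/2})$. Implicit constants in this section depend only on $n$, $p$ and the choices fixed in Section \ref{sec:prelim}.

For $\la\geq1$ and $0<\sigma\leq\sigma_{0}$, introduce the matrix and weight
\begin{equation}\label{eq:weight}
A:=\mathrm{diag}(\la\sigma,\sqrt\sigma,\dots,\sqrt\sigma),\qquad W(x):=\lb A^{-1}x\rb^{n}\eqsim\sum_{|\alpha|\leq n}|(A^{-1}x)^{\alpha}|,
\end{equation}
and note that $\|A^{-1}\|\lesssim\sigma^{-1}$. We begin with functions that resemble a molecule, except that their cone of frequencies is $\la$ times too wide.

\begin{lemma}\label{lem:wide}
Suppose that $Wg\in L^{2}$ and that the spectrum of $g$ is a compact subset of
\[
\Gamma:=\{\xi:|\xi|\geq(16\sigma)^{-1},\ |\hat\xi-e_{1}|\leq24\la\sqrt\sigma\}.
\]
Then
\[
\int_{S^{n-1}}\|\ph_{\w}(D)g\|_{\HT^{1}}\ud\w\lesssim(\la\sigma)^{n/2}\|Wg\|_{L^{2}}.
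\]
\end{lemma}

\begin{proof}
By \eqref{eq:phisupp}, only $\w$ in the cap $E:=\{\w\in S^{n-1}:|\w-e_{1}|\leq32\la\sqrt\sigma\}$ contribute. We have
\[
\int_{E}\int_{\Rn}W(x)^{-2}\ud x\ud\w\lesssim(\la\sqrt\sigma)^{n-1}\det A=(\la\sigma)^{n}.
\]
Let $\theta_{\w}:=\mu_{i}\ph_{\w}$, where $0\leq i\leq n$. By \eqref{eq:Riesz} and the Cauchy--Schwarz inequality on $\Rn\times E$, it is enough to prove that
\begin{equation}\label{eq:weightedPlancherel}
\int_{E}\|W\theta_{\w}(D)g\|_{L^{2}}^{2}\ud\w\lesssim\|Wg\|_{L^{2}}^{2}.
\end{equation}

For $\w\in E$, write
\[
\frac{\partial_{1}}{\la\sigma}=\frac{\w\cdot\nabla}{\la\sigma}+\frac{(e_{1}-\w)\cdot\nabla}{\la\sigma}.
\]
This shows that each component of $A^{-1}\nabla$ is a linear combination, with bounded coefficients, of $\sigma^{-1}\w\cdot\nabla$ and $\sigma^{-1/2}\partial_{1},\dots,\sigma^{-1/2}\partial_{n}$. On $\Gamma$ we have $\sigma^{-1}\lesssim|\xi|$. Hence \eqref{eq:phider} and the homogeneity of $\mu_{i}$ give $|(A^{-1}\nabla)^{\beta}\theta_{\w}(\xi)|\lesssim|\xi|^{(n-1)/4}$ there, for $|\beta|\leq n$. By \eqref{eq:phisupp}, a given $\xi$ lies in $\supp(\theta_{\w})$ only for a set of $\w$ of measure $O(|\xi|^{-(n-1)/2})$. Therefore
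\[
\int_{E}|(A^{-1}\nabla)^{\beta}\theta_{\w}(\xi)|^{2}\ud\w\lesssim1\quad(\xi\in\Gamma,\ |\beta|\leq n).
\]
By \eqref{eq:weight}, Plancherel's theorem and the Leibniz rule, the left-hand side of \eqref{eq:weightedPlancherel} is at most a multiple of
\[
\sum_{|\alpha|+|\beta|\leq n}\int_{\Gamma}|(A^{-1}\nabla)^{\alpha}\wh g(\xi)|^{2}\int_{E}|(A^{-1}\nabla)^{\beta}\theta_{\w}(\xi)|^{2}\ud\w\ud\xi\lesssim\|Wg\|_{L^{2}}^{2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $p\in[1,\infty)$ and $\la\geq1$. Let $T=\sum_{k\geq d}T_{k}$ be a finite sum of integral operators with the following properties.
\begin{enumerate}
\item\label{it:size} The kernel $K_{k}$ of $T_{k}$ satisfies $|K_{k}(x,y)|\leq\Phi_{k}(x-y)$.
\item\label{it:support} The frequency kernel of $T_{k}$ is supported where
\[
|\xi|,|\eta|\in[2^{k-3},2^{k+1}]\quad\text{and}\quad|\xi-\eta|\leq\la2^{k/2}.
\]
\end{enumerate}
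Then $\|Tf\|_{\Hp}\lesssim\la^{n|\frac1p-\frac12|}\|f\|_{\Hp}$ for all $f\in\Sw$.
\end{proposition}

\begin{proof}
The $T_{k}$ are uniformly bounded on $L^{2}$, by \eqref{it:size} and Young's inequality. The annuli in \eqref{it:support} have bounded overlap, so Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|T\|_{L^{2}\to L^{2}}\lesssim\sup_{k}\|T_{k}\|_{L^{2}\to L^{2}}\lesssim1.
\end{equation}

Now let $f$ be a molecule of scale $\sigma\leq\sigma_{0}$. We claim that
\begin{equation}\label{eq:molbound}
\|Tf\|_{\Hone}\lesssim\la^{n/2}.
\end{equation}
Choose Euclidean coordinates in which $x_{0}=0$ and $\nu=e_{1}$. The $T_{k}$ with $2^{k+1}<\sigma^{-1}$ annihilate $f$, so we discard them. For the other $k$, and for $(\xi,\eta)$ as in \eqref{it:support},
\[
|\xi|\geq(16\sigma)^{-1}\quad\text{and}\quad|\hat\xi-\hat\eta|\leq\frac{2|\xi-\eta|}{|\eta|}\leq16\la2^{-k/2}\leq23\la\sqrt\sigma.
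\]
By \eqref{eq:molsupp}, the spectrum of $Tf$ is thus a compact subset of $\Gamma$. Also $q(D)Tf=0$, by the choice of $d$.

For $|\beta|\leq n$, let $T_{k}^{\beta}$ be the operator with kernel $(A^{-1}(x-y))^{\beta}K_{k}(x,y)$. Since $\|A^{-1}\|\lesssim\sigma^{-1}\lesssim2^{k}$, this kernel is $O(2^{kn}(1+2^{k}|x-y|)^{-n-1})$. The frequency kernel of $T_{k}^{\beta}$ arises from that of $T_{k}$ by differentiation, so it still satisfies \eqref{it:support}. Hence \eqref{eq:L2} also holds for $T^{\beta}:=\sum_{k}T_{k}^{\beta}$. Writing $x=(x-y)+y$, we get
\[
(A^{-1}x)^{\alpha}\,Tf=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}T^{\beta}\big((A^{-1}y)^{\alpha-\beta}f\big)\quad(|\alpha|\leq n).
\]
It follows from \eqref{eq:weight} and \eqref{eq:molsize} that $\|WTf\|_{L^{2}}\lesssim\|Wf\|_{L^{2}}\leq\sigma^{-n/2}$. Lemma \ref{lem:wide} now yields \eqref{eq:molbound}.

Because the sum over $k$ is finite, $T=T\chi(D)$ for some $\chi\in C^{\infty}_{c}$. By \eqref{eq:Sobolev} and \eqref{it:size}, this formula defines a continuous map $\Hone\to L^{1}$. So $T$ may be applied term by term in Proposition \ref{prop:molecules}. As $T\rho(D)=0$, we conclude from \eqref{eq:molbound} that $T$ has norm $O(\la^{n/2})$ on $\Hone$. Interpolation with \eqref{eq:L2} settles $1\leq p\leq2$. The adjoint of $T$ satisfies the same hypotheses as $T$, so duality settles $2<p<\infty$.
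\end{proof}

\begin{remark}
For $p>1$ one can do without \eqref{eq:Riesz} and without \cite{FaLiRoSo23}. Give $\Hone$ its tent space norm, and consider the map that sends $f$ to $(x,\w)\mapsto\ph_{\w}(D)Tf(x)$. The argument above, with $\theta_{\w}=\ph_{\w}$, bounds it from $\Hone$ to $L^{1}(\Rn\times S^{n-1})$ and from $L^{2}$ to $L^{2}(\Rn\times S^{n-1})$. One then interpolates this map instead of $T$.
\end{remark}

\section{The general case}\label{sec:general}

We now sum the estimates from Section \ref{sec:localized}. Taking $m=\tau=s=0$ in the following theorem gives Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $r>0$, $m\in\R$, $p\in[1,\infty)$ and $a\in C^{r}_{*}S^{m}_{1,1/2}$. Suppose that $\tau\geq0$ satisfies
\[
t_{0}:=2s(p)-\tau-\tfrac r2<0.
\]
Then
\begin{equation}\label{eq:main}
a(x,D):\HT^{s+m+\tau,p}_{FIO}\to\Hps
\end{equation}
is bounded whenever $t_{0}<s+s(p)<r$. For $p>1$ it is also bounded in the following cases:
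\begin{enumerate}
\item\label{it:upper} $a\in\Hrinf S^{m}_{1,1/2}$ and $s+s(p)=r$;
\item\label{it:lower} $a=b^{\flat}_{1/2}$ with $b\in\Hrinf$, $m=-r/2$ and $t_{0}\leq s+s(p)\leq r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Functions with compact spectrum are dense in $\Sw$, and $a(x,D):\Sw\to\Sw'$ is continuous. So it suffices to estimate $a(x,D)f$ for $f\in\Sw$ with compact spectrum. All sums over $k$ below may then be taken to be finite.

\subsubsection*{A kernel decomposition}

We have $a(x,D)\psi_{k}(D)f(x)=\int\kappa_{k}(x,z)f(x-z)\ud z$, where
\[
\kappa_{k}(x,z):=\frac{1}{(2\pi)^{n}}\int_{\Rn}e^{iz\cdot\eta}a(x,\eta)\psi_{k}(\eta)\ud\eta.
\]
If $a\in XS^{m}_{1,1/2}$, then integration by parts in $\eta$ gives
\begin{equation}\label{eq:kappa}
\|\kappa_{k}(\cdot,z)\|_{L^{\infty}}\lesssim2^{km}\Phi_{k}(z),\qquad\|\kappa_{k}(\cdot,z)\|_{X}\lesssim2^{k(m+\frac r2)}\Phi_{k}(z).
\end{equation}
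For $j,k\geq0$ set
\[
T_{j,k}f(x):=\int_{\Rn}\big(\psi_{j}(D)\kappa_{k}(\cdot,z)\big)(x)\,f(x-z)\ud z.
\]
This operator has symbol $(\psi_{j}(D)a(\cdot,\eta))(x)\psi_{k}(\eta)$, so its frequency kernel is supported where
\begin{equation}\label{eq:Tjksupp}
\eta\in\supp(\psi_{k})\quad\text{and}\quad|\xi-\eta|\leq2^{j}.
\end{equation}
By \eqref{eq:kappa} with $X=C^{r}_{*}$, its kernel $K_{j,k}$ satisfies
\begin{equation}\label{eq:Tjksize}
|K_{j,k}(x,y)|\lesssim2^{k(m+\frac r2)-jr}\Phi_{k}(x-y).
\end{equation}
Hence $a(x,D)f=Lf+Hf$, with convergence in $L^{p}$, where
\[
L:=\sum_{k}\sum_{j\leq k-d}T_{j,k},\qquad H:=\sum_{k}\sum_{j>k-d}T_{j,k}.
\]

\subsubsection*{The low frequencies of the symbol}

For $k\geq d$ and $l\geq0$, let $S_{k,l}$ be the sum of the $T_{j,k}$ with $j\leq k-d$ and $\max(j-\lceil k/2\rceil,0)=l$. Then $L=\sum_{l}\sum_{k}S_{k,l}$, and $S_{k,l}=0$ unless $k\geq2l$. By \eqref{eq:Tjksupp} and because $d\geq3$, the operator $S_{k,l}$ satisfies condition \eqref{it:support} of Proposition \ref{prop:key} with $\la=2^{l+1}$.

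The kernel of $S_{k,l}$ is $O(2^{km-lr}\Phi_{k}(x-y))$. For $l\geq1$ there is at most one term, and this follows from \eqref{eq:Tjksize}. For $l=0$ it follows from the first bound in \eqref{eq:kappa}, since the operators $\sum_{j\leq J}\psi_{j}(D)=\psi_{0}(2^{-J}D)$ are uniformly bounded on $L^{\infty}$.

For $t\in\R$, on functions with spectrum in $\{2^{k-3}\leq|\xi|\leq2^{k+1}\}$, the operator $\lb D\rb^{t}$ acts by convolution with a function that is $O(2^{kt}\Phi_{k})$. So the kernel of $\lb D\rb^{s}S_{k,l}\lb D\rb^{-s-m-\tau}$ is bounded by a multiple of
\[
2^{-k\tau-lr}\Phi_{k}(x-y)\leq2^{-l(r+2\tau)}\Phi_{k}(x-y),
\]
and its frequency kernel has the same support as that of $S_{k,l}$. We apply Proposition \ref{prop:key} for each $l$ and obtain
\begin{equation}\label{eq:low}
\|Lf\|_{\Hps}\lesssim\sum_{l=0}^{\infty}2^{-l(r+2\tau-n|\frac1p-\frac12|)}\|f\|_{\HT^{s+m+\tau,p}_{FIO}}.
\end{equation}
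The series converges, because $t_{0}<0$ and $n\geq2$ give $r+2\tau>4s(p)\geq n|\frac1p-\frac12|$. No condition on $s$ has been used.

\subsubsection*{The high frequencies of the symbol}

Put
\[
t:=s+s(p),\qquad u:=s+m+\tau-s(p)=t-t_{0}+m-\tfrac r2.
\]
In view of \eqref{eq:Sobolev}, the proof will be complete once we know that
\begin{equation}\label{eq:high}
\|Hf\|_{\HT^{t,p}}\lesssim\|f\|_{\HT^{u,p}}.
\end{equation}
Let $f_{k}:=(\psi_{k-1}+\psi_{k}+\psi_{k+1})(D)f$. Then $T_{j,k}f=T_{j,k}f_{k}$, and $\|f_{k}\|_{L^{p}}\lesssim2^{-ku}\|f\|_{\HT^{u,p}}$ by \eqref{eq:Besov}. For $j>k-d$, the spectrum of $T_{j,k}f$ lies in $\{|\xi|\leq2^{j+d}\}$. With $t_{+}:=\max(t,0)$, it follows from \eqref{eq:Besov} and \eqref{eq:Tjksize} that
\begin{equation}\label{eq:geometric}
\begin{aligned}
\|T_{j,k}f\|_{\HT^{t,p}}&\lesssim(1+j)\,2^{jt_{+}}\,2^{k(m+\frac r2)-jr}\,2^{-ku}\|f\|_{\HT^{u,p}}\\
&=(1+j)\,2^{-(j-k)(r-t_{+})}\,2^{-k(\min(t,0)-t_{0})}\|f\|_{\HT^{u,p}}.
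\end{aligned}
\end{equation}
If $t_{0}<t<r$, then $r-t_{+}$ and $\min(t,0)-t_{0}$ are both positive. Summing over $j>k-d$ and $k\geq0$ proves \eqref{eq:high} in this range.

\subsubsection*{The endpoints}

Let $p>1$. We prove \eqref{eq:high} by pairing $Hf$ with $g\in\Sw$.

In case \eqref{it:upper} we have $t=r$ and $m+\frac r2-u=t_{0}$. For $j>k-d$, only the pieces $\psi_{i}(D)g$ with $i\leq j+d+2$ contribute to $\lb T_{j,k}f,g\rb$. Apply Lemma \ref{lem:endpoint} with $b=\kappa_{k}(\cdot,z)$, $h=f_{k}(\cdot-z)$ and $\veps=-t_{0}/2$, and integrate in $z$ using \eqref{eq:kappa} with $X=\Hrinf$. This gives
\begin{align*}
\sum_{j>k-d}|\lb T_{j,k}f,g\rb|&\lesssim2^{k(m+\frac r2)}\|f_{k}\|_{\HT^{\veps,p}}\|g\|_{\HT^{-r,p'}}\\
&\lesssim2^{kt_{0}/2}\|f\|_{\HT^{u,p}}\|g\|_{\HT^{-r,p'}}.
\end{align*}
Since $t_{0}<0$, we can sum over $k$, and \eqref{eq:high} follows.

In case \eqref{it:lower} we have $a\in\Hrinf S^{-r/2}_{1,1/2}$, so only $t=t_{0}$ is left. Then $u=-r$. For each of the finitely many $k\leq2d+3$, the bounds \eqref{eq:geometric} are still summable in $j$. Let $k>2d+3$ and $j>k-d$. If $\eta\in\supp(\psi_{k})$, then \eqref{eq:flat} shows that $a(\cdot,\eta)-b$ has spectrum in $\{|\xi|\leq2^{(k+1)/2}\}$, and $\psi_{j}$ vanishes near that ball. Thus $T_{j,k}f=(\psi_{j}(D)b)(\psi_{k}(D)f)$. Lemma \ref{lem:endpoint}, with $p'$ in place of $p$ and $\veps=-t_{0}$, yields
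\[
\sum_{k>2d+3}\sum_{j>k-d}|\lb T_{j,k}f,g\rb|\lesssim\|b\|_{\Hrinf}\|f\|_{\HT^{-r,p}}\|g\|_{\HT^{-t_{0},p'}}.
\]
So \eqref{eq:high} holds here as well.
\end{proof}

\begin{remark}
By \eqref{eq:low}, the paradifferential part $L$ of $a(x,D)$ has the mapping property \eqref{eq:main} for every $s\in\R$ as soon as $\tau\geq0$ and $r+2\tau>n|\frac1p-\frac12|$. For $n\geq3$ and $p\neq2$ this asks less than $r+2\tau>4s(p)$. The full strength of the latter condition is used only for $H$.
\end{remark}

It remains to specialize the parameters to those of \cite[Theorem 4.1]{Rozendaal23}.

\begin{corollary}\label{cor:original}
Let $r,\veps>0$, $m\in\R$, $p\in(1,\infty)$ and $a\in C^{r}_{*}S^{m}_{1,1/2}$. Define
\[
\gamma:=\frac12+\frac{2s(p)}{\max(r,n-1)},\qquad
\tau:=\begin{cases}
0&\text{if }r>n-1,\\
\veps&\text{if }r=n-1,\\
2s(p)\big(1-\frac{r}{n-1}\big)&\text{if }r<n-1.
\end{cases}
\]
Then the map \eqref{eq:main} is bounded for $-(1-\gamma)r<s+s(p)<r$. The right endpoint may be included if $a\in\Hrinf S^{m}_{1,1/2}$. Both endpoints may be included if $m=-r/2$ and $a=b^{\flat}_{1/2}$ with $b\in\Hrinf$.
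\end{corollary}

\begin{proof}
We have $\tau\geq0$, and $\gamma<1$ because $2s(p)<\frac{n-1}{2}$. The number $t_{0}=2s(p)-\tau-\frac r2$ equals $-(1-\gamma)r$ if $r\neq n-1$, and $-(1-\gamma)r-\veps$ if $r=n-1$. In either case $t_{0}\leq-(1-\gamma)r<0$, so Theorem \ref{thm:main} gives all three assertions.
\end{proof}

\end{document}
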